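\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
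\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title[Bridgeland semistable chains and quiver sheaves]{Moduli of Bridgeland semistable holomorphic chains and quiver sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n$ and every numerical Bridgeland stability condition on holomorphic $n$-chains over a curve of positive genus, the semistable objects of fixed class and phase form an algebraic stack of finite type with a projective good moduli space. The same holds for twisted quiver sheaves, for any acyclic quiver, over any smooth projective variety with finite Albanese morphism. It also holds for holomorphic triples over $\PP^1$.

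No description of the stability manifold is used. We prove directly that each of these stability conditions satisfies the mass--Hom bound of Halpern-Leistner and Robotis.
\end{abstract}

\maketitle

\section{Introduction}

This paper constructs moduli spaces of Bridgeland semistable holomorphic chains for arbitrary stability conditions.

A holomorphic chain on a smooth projective variety $X$ is a sequence $E_1\to\dots\to E_n$ of morphisms of coherent sheaves \cite{ACGP01}. For $n=2$ it is called a triple. Chains are examples of the twisted quiver sheaves of \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{ACGP03}. By a \emph{twisted quiver} $Q$ on $X$ we mean a finite connected quiver without oriented cycles, together with a non-zero vector bundle $V_a$ for each arrow $a\colon t(a)\to h(a)$. A \emph{$Q$-sheaf} consists of a coherent sheaf $E_i$ for each vertex $i$ and morphisms
\[\varphi_a\colon E_{t(a)}\otimes V_a\longrightarrow E_{h(a)}.\]
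We write $\cT_{X,Q}$ for the bounded derived category of $Q$-sheaves and $\cT_{X,n}$ for that of $n$-chains. Throughout, $\Stab(\cT)$ is the space of stability conditions \cite{B07} with the support property on the whole numerical Grothendieck group $N(\cT)$, and $\cM^{\beta,\phi}(\sigma)$ is the stack of $\sigma$-semistable objects of class $\beta$ and phase $\phi$.

Piyaratne and Toda conjectured that for $\cT=D^b(X)$ this stack is algebraic and of finite type \cite[Conjecture 1.1]{PT19}. Bunnett and Rinc\'on-Hidalgo \cite{BR21} proved the analogous statement, together with the existence of a proper good moduli space, for triples over a curve $C$ of genus $g\geq1$. Their proof rests on the description of $\Stab(\cT_{C,2})$ in \cite{MRR19}. For $n\geq3$ they treat glued stability conditions with rational central charge in the component of classical $\alpha$-stability, assuming the support property for the latter.

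A general criterion has since become available. Halpern-Leistner and Robotis \cite{HLR25} showed that proper good moduli spaces exist whenever $\sigma$ has a \emph{mass--Hom bound}, which means that the dimensions of Hom spaces from any fixed object are bounded linearly by the mass. On a smooth projective variety, Nuer, Tajakka and Tirabassi \cite{NTT26} deduced projectivity from the same bound; see also Mizuno and Yoshida \cite{MY26}. The bound is preserved by deformation, and it holds on a distinguished component of $\Stab(D^b(X))$ \cite{CLi26,LLL26,Ch26}. These results concern one component at a time. For \emph{all} stability conditions on a variety, the known cases listed in \cite[Section 1.3]{ZLi26} are curves, surfaces with finite Albanese morphism, and abelian threefolds of Picard rank one.

We prove the bound on all components at once, and obtain the following.

\begin{theorem}[Theorems \ref{thm:massHom}, \ref{thm:P1} and \ref{thm:moduli}]\label{thm:main}
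Let $\cT$ be one of the following categories:
\begin{enumerate}
\item $\cT_{X,Q}$, where $X$ is a smooth projective variety with finite Albanese morphism and $Q$ is any twisted quiver on $X$;
\item $\cT_{\PP^1,2}$.
\end{enumerate}
Then every $\sigma\in\Stab(\cT)$ has a mass--Hom bound. For all $0\neq\beta\in N(\cT)$ and $\phi\in\RR$, the stack $\cM^{\beta,\phi}(\sigma)$ is algebraic and of finite type over $\CC$, and it has a good moduli space which is a projective scheme.
\end{theorem}

Case (1) contains chains of any length over any curve of positive genus, over any product of such curves, and over any abelian variety. With case (2), the theorem covers triples over every curve. Among chains over curves, we leave open exactly the case $g=0$, $n\geq3$.

If $Q$ is a single vertex then $\cT_{X,Q}=D^b(X)$. If $Q$ is a single arrow twisted by a bundle $V$ of rank two then $\cT_{X,Q}\cong D^b(\PP(V))$. So the theorem also proves the conjecture of Piyaratne and Toda, and \cite[Conjecture 1.2]{ZLi26} with trivial Brauer class, for $X$ and $\PP(V)$ when $X$ has finite Albanese morphism. The lattice $N(\cT)$ cannot be replaced by an arbitrary quotient. Indeed, on a surface $\PP(V)$ over a curve of genus two, Z.~Li \cite[Theorem 1.1]{ZLi26} found a stability condition with the support property on a lattice of rank two whose stable objects of one class and phase are unbounded.

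The proof of the bound in case (1) has three steps.
\begin{enumerate}
\item We twist $\sigma$ by rational multiples $tH$ of an ample class and show that the result is Lipschitz in $t$. On a suitable \'etale cover, tensoring with an ample line bundle therefore moves $\sigma$ very little.
\item On this cover, $\sigma$ induces a stability condition on the representations of the quiver over a point. It yields a generator for which a two-sided form of Serre vanishing holds uniformly on semistable objects.
\item We cut by sections of the line bundle and argue by induction.
\end{enumerate}
The use of isogenies to make a twist small, followed by restriction to divisors, comes from C.~Li's construction of stability conditions \cite{CLi26}. There the continuity in $t$ follows from a uniqueness theorem on powers of an elliptic curve. Here it follows from mass estimates, which apply to any $\sigma$. The second step is a relative form of the theorem of Fu, Li and Zhao \cite{FLZ22} that skyscraper sheaves are stable when the Albanese morphism is finite. For products with a curve, restriction to the fibres also appears in \cite[Lemma 5.2]{Hyp26}.

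\subsection*{Layout}
Section 2 fixes notation, recalls the results we need and proves two lemmas on masses. Section 3 embeds $\cT_{X,Q}$ in the derived category of a variety and extends stability conditions along the embedding. Section 4 carries out the first two steps above. Section 5 proves boundedness and constructs the moduli spaces.

\subsection*{Notation and conventions}
The ground field is $\CC$, and points are closed points. Varieties are connected and of positive dimension, curves are smooth and projective, and tensor products are derived. We put $\hom^\bullet(E,F)=\sum_i\dim\Hom(E,F[i])$, and $\sS$ denotes a Serre functor. A \emph{generator} is a classical generator. We fix a norm $\|\cdot\|$ on $N(\cT)\otimes\RR$.

\section{Preliminaries}

\subsection{Quiver sheaves}
Fix a smooth projective variety $X$ of dimension $d$ and a twisted quiver $Q$ on it. We abbreviate $\cT_{X,Q}$ to $\cT_X$. For a cover $Y\to X$ we define $\cT_Y$ using the pullbacks of the $V_a$.

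The $Q$-sheaves are the coherent modules over the twisted path algebra $\cR=\bigoplus_iR_i$. Here $(R_i)_j$ is the sum, over all paths from $i$ to $j$, of the tensor product of the $V_a$ along the path. The objects $R_i\otimes F$ with $F\in D^b(X)$ generate $\cT_X$, and $N(\cT_X)$ is a sum of copies of $N(D^b(X))$, one for each vertex. For $E,B\in\cT_X$ and $F\in D^b(X)$ we have
\[\Hom(E\otimes F,B)=\Hom\bigl(F,\bR\sHom_\cR(E,B)\bigr),\qquad \bR\sHom_\cR(E,B)\in D^b(X).\]
The functor $E\mapsto E^\vee=\bR\sHom_{\cO_X}(E,\cO_X)$ is an anti-equivalence onto the category of the opposite twisted quiver.

Let $Q'$ be the ordinary quiver obtained by replacing each arrow $a$ by $\rk V_a$ parallel arrows, and let $\cD$ be the bounded derived category of its finite-dimensional representations. Every object of $\cD$ is a sum of shifts of representations. A \emph{chart} is a non-empty open set $U\subseteq X$ with trivialisations of all the $V_a$. On a chart, $Q$-sheaves are representations of $Q'$ in coherent sheaves. Thus $E\in\cT_X$ has a derived fibre $E_x\in\cD$ at each $x\in U$. Likewise $M\otimes F\in\cT_X$ is defined for $M\in\cD$ and any sheaf $F$ of finite length on $U$, and $E\otimes\cO_x=E_x\otimes\cO_x$. A change of chart acts on the fibre through the group $\bG=\prod_a\mathrm{GL}(\rk V_a)$.

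\begin{lemma}\label{lem:spread}
Let $M\in\cD$ be a direct sum of exceptional objects. Then $\bG$ fixes the isomorphism class of $M$, and there is $\widetilde M\in\cT_X$ whose restriction to any chart $U$ is isomorphic to $M\otimes\cO_U$.
\end{lemma}

\begin{proof}
We may assume that $M$ is an exceptional representation. Its orbit under $\prod_i\mathrm{GL}(M_i)$ is the unique open orbit in the space of representations, so $\bG$ preserves it. The stabiliser of $M$ in $\bG\times\prod_i\mathrm{GL}(M_i)$ is therefore a central extension of $\bG$ by $\operatorname{Aut}(M)=\CC^*$. The extension splits, because $\bG$ is connected and reductive with simply connected derived group. Hence the $M_i$ are representations of $\bG$ for which the maps $M_{t(a)}\otimes\CC^{\rk V_a}\to M_{h(a)}$ are equivariant. The vector bundles associated to the frame bundle of $(V_a)_a$ form $\widetilde M$.
\end{proof}

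\subsection{Bridgeland stability conditions and masses}
We write a stability condition as $\sigma=(Z,\cP)$, with $\cP$ the slicing. For $\sigma\in\Stab(\cT)$ the support property says that $\|[E]\|\leq c|Z(E)|$ for some $c$ and all semistable $E$. The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan (HN) factors.

If $E$ has HN factors $A_i$ of phases $\phi_i$, and $u\in\RR$, we put
\[m_u(E)=\sum_i|Z(A_i)|\,e^{u\phi_i}.\]
The number $m(E)=m_0(E)$ is the \emph{mass} of $E$. These functions determine the slicing, since the extreme phases of $E\neq0$ are
\begin{equation}\label{eq:phases}
\phi^\pm(E)=\lim_{u\to\pm\infty}u^{-1}\log m_u(E).
\end{equation}
The function $m_u$ is additive on direct sums, and $m_u(E[1])=e^um_u(E)$. Ikeda \cite[Proposition 3.3]{I21} proved that $m_u(E)\leq m_u(A)+m_u(B)$ for every triangle $A\to E\to B$. Rotating the triangle gives
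\begin{equation}\label{eq:triangle}
|m_u(E)-m_u(A)|\leq e^{|u|}m_u(B),\qquad |m_u(E)-m_u(B)|\leq e^{|u|}m_u(A).
\end{equation}

\begin{definition}[\cite{HLR25}]
A stability condition on $\cT$ has a \emph{mass--Hom bound} if for each $G\in\cT$ there is a constant $c_G$ with $\hom^\bullet(G,E)\leq c_G\,m(E)$ for all $E\in\cT$.
\end{definition}

It is enough to test stable objects $E$, and the objects $G$ for which $c_G$ exists form a thick subcategory. The property depends only on the connected component of $\sigma$, since masses within a component agree up to bounded factors \cite[Proposition 8.1]{B07}. We will use the following results.

\begin{theorem}\label{thm:known}
Let $W$ be a smooth projective variety.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.3]{LLL26}, \cite[Theorem 2.1]{Ch26})} Some $\sigma\in\Stab(D^b(W))$ has a mass--Hom bound.
\item \textup{(\cite[Theorem 2.35]{HLR25}, \cite[Theorem 3.1]{NTT26})} Suppose that $\sigma\in\Stab(D^b(W))$ has a mass--Hom bound, and let $\beta\neq0$. Then $\cM^{\beta,\phi}(\sigma)$ is an open substack of finite type of the algebraic stack of complexes on $W$ without negative self-extensions. It has a good moduli space which is a projective scheme.
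\end{enumerate}
\end{theorem}

\subsection{Masses in families}
In this subsection $\sigma$ is a stability condition on $\cT_X$ with respect to an arbitrary lattice, and $u\in\RR$. The first lemma uses the argument by which complexity is bounded in \cite[Section 2]{DHKK14}.

\begin{lemma}\label{lem:size}
Let $W$ be a smooth projective variety of dimension $e$ with an ample and globally generated line bundle $H$. Let $\Phi\colon D^b(W)\to\cT_X$ be an exact functor. There is a constant $c$ such that every coherent sheaf $F$ on $W$ satisfies
\[m_u(\Phi(F))\leq c\sum_{j=1}^{e+1}\sum_{i=0}^e h^i(W,F\otimes\omega_W\otimes H^j).\]
\end{lemma}

\begin{proof}
The Koszul complex of $e+1$ sections of $H$ without common zeros shows that $G=\bigoplus_{j=1}^{e+1}\omega_W\otimes H^j$ generates $D^b(W)$. Then $G\boxtimes G$ generates $D^b(W\times W)$ \cite[Lemma 3.4.1]{BV03}. So $\cO_\Delta$ is a summand of an iterated extension of finitely many shifts $G\boxtimes G[k_\alpha]$. It follows that
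\begin{equation}\label{eq:diagonal}
\text{each $F\in D^b(W)$ is a summand of an iterated extension of the }\bR\Gamma(F\otimes G)\otimes G[k_\alpha],
\end{equation}
each occurring once. Apply $\Phi$ and the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $C$ be a curve and $\Phi\colon D^b(C)\to\cT_X$ an exact functor, and put $\nu=m_u\circ\Phi$. Suppose that $z_1,z_2\in C$ satisfy $\nu(\cO_{kz_i})=k\,\nu(\cO_{z_i})$ for all $k\geq1$. Then $\nu(\cO_{z_1})=\nu(\cO_{z_2})$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:triangle} to $\cO_C\to\cO_C(kz_i)\to\cO_{kz_i}$ gives $\nu(\cO_C(kz_i))=k\,\nu(\cO_{z_i})+O(1)$. By Riemann--Roch there is an injection $\cO_C(kz_1)\to\cO_C((k+g)z_2)$, where $g$ is the genus. Its cokernel has length $g$, so by Lemma \ref{lem:size} the value of $\nu$ on it is bounded independently of $k$. Hence $k\,\nu(\cO_{z_1})=(k+g)\,\nu(\cO_{z_2})+O(1)$. Divide by $k$ and let $k\to\infty$.
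\end{proof}

For $D^b(X)$ the next statement is a case of a theorem of Polishchuk \cite[Theorem 3.5.1]{P07}.

\begin{corollary}\label{cor:pic}
We have $m_u(E\otimes L)=m_u(E)$ for all $E\in\cT_X$ and $L\in\Pic^0(X)$. In particular, $\Pic^0(X)$ preserves each $\cP(\phi)$.
\end{corollary}

\begin{proof}
Choose a curve $C$ and a line bundle $\mathcal L$ on $X\times C$ having $\cO_X$ and $L$ among its fibres $\mathcal L_z$. Put $\Phi(F)=E\otimes\bR p_{X*}(\mathcal L\otimes p_C^*F)$. Then $\Phi(\cO_{kz})=E\otimes\mathcal L_z\otimes\mathcal U$, where $\mathcal U$ is an iterated extension of $k$ copies of $\cO_X$. Tensoring with $\mathcal U$ preserves each $\cP(\phi)$ and multiplies $Z$ by $k$, so it multiplies $m_u$ by $k$. Lemma \ref{lem:constant} therefore applies to any two points of $C$.
\end{proof}

\section{Geometric realisations}

\subsection{A tower of projective bundles}
For chains, an embedding with the following properties is constructed in \cite[Section 3]{BR21}. We use a different one, a relative form of the quiver varieties of \cite{AH99,C11}.

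\begin{proposition}\label{prop:realisation}
There is a tower of projective bundles $p\colon X_Q\to X$ with a semiorthogonal decomposition into admissible subcategories
\[D^b(X_Q)=\langle\cB_1,\dots,\cB_r,\cT_X\rangle,\qquad \cB_k\cong D^b(X).\]
\end{proposition}

\begin{proof}
Number the vertices $1,\dots,n$ so that $h(a)<t(a)$ for each arrow. Starting from $X$, take at the $j$-th step the bundle of rank one quotients of
\[\cF_j=\cO^{\oplus2}\oplus\bigoplus_{t(a)=j}V_a\otimes L_{h(a)},\]
and let $L_j$ be the tautological quotient. We omit pullbacks from the notation. Along the $j$-th projection, $L_j$ has derived direct image $\cF_j$ and $L_j^{-1}$ has derived direct image $0$. Hence $\bR p_*\sHom(L_k,L_j)$ is $0$ for $k>j$, is $\cO_X$ for $k=j$, and is
\[\bigoplus_{t(a)=j}V_a\otimes\bR p_*\sHom(L_k,L_{h(a)})\]
for $k<j$. By induction it is $(R_j)_k$.

The maps $V_a\otimes L_{h(a)}\to L_{t(a)}$ make $L=\bigoplus_jL_j$ a right $p^*\cR$-module, and we have just seen that this action identifies $\cR$ with $\bR p_*\sHom(L,L)$. By the projection formula, the unit of the adjunction between $E\mapsto L\otimes_{p^*\cR}p^*E$ and $\bR p_*\sHom(L,-)$ is an isomorphism. So the first functor embeds $\cT_X$ as the subcategory generated by the $L_j\otimes p^*D^b(X)$.

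By Orlov's projective bundle formula \cite{O92}, $D^b(X_Q)$ has a semiorthogonal decomposition with components $L_1^{k_1}\otimes\dots\otimes L_n^{k_n}\otimes p^*D^b(X)$, where $0\leq k_j<\rk\cF_j$. The categories $L_j\otimes p^*D^b(X)$ are among them. Mutate all the other components to the left.
\end{proof}

In particular, $\cT_X$ is a Hom-finite Krull--Schmidt category with a Serre functor.

\subsection{Extending stability conditions}
We need only a simple case of the gluing of Collins and Polishchuk \cite{CP10}; compare \cite[Example 2.11]{HLR25}.

\begin{lemma}\label{lem:glue}
Let $W$ be a smooth projective variety, and let $\cC=\langle\cC_1,\cC_2\rangle\subseteq D^b(W)$ with $\cC_1$ and $\cC_2$ admissible. Suppose that $(Z_i,\cP_i)\in\Stab(\cC_i)$ have mass--Hom bounds. For every sufficiently large even integer $b$, the formulas
\[Z=Z_1\oplus Z_2,\qquad\cP(\phi)=\cP_1(\phi+b)\oplus\cP_2(\phi)\]
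define an element of $\Stab(\cC)$ with a mass--Hom bound.
\end{lemma}

\begin{proof}
Take $G$ as in \eqref{eq:diagonal}, and let $G_i$ be the image of $G^\vee$ under the left adjoint of the inclusion of $\cC_i$. For $A\in\cP_i((0,1])$ the group
\[H^k(W,A\otimes G)=\Hom(G_i,A[k])=\Hom(A[k],\sS_{\cC_i}G_i)^*\]
vanishes, by comparison of phases, for $k$ outside an interval independent of $A$. By \eqref{eq:diagonal}, the cohomology sheaves of all such $A$ lie in a fixed range of degrees. So for $b\gg0$ we have
\[\Hom(\cP_1(\phi_1+b),\cP_2(\phi_2))=0\qquad\text{whenever }\phi_2\leq\phi_1+1.\]
Together with semiorthogonality, this gives the Hom-vanishing required of a slicing.

Every $E\in\cC$ sits in a triangle $E_2\to E\to E_1$ with $E_i\in\cC_i$. Concatenate the HN filtrations of $E_2$ and $E_1$. If a factor in $\cP_2(\phi_2)$ is followed by one in $\cP_1(\phi_1+b)$ with $\phi_2\leq\phi_1$, their extension splits, and we may exchange them. Finitely many exchanges produce an HN filtration of $E$.

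Each stable object lies in $\cC_1$ or in $\cC_2$. The support property follows because $N(\cC)=N(\cC_1)\oplus N(\cC_2)$, and the mass--Hom bound follows by adjunction.
\end{proof}

Since $\cT_X$ has a semiorthogonal decomposition into copies of $D^b(X)$, this lemma and Theorem \ref{thm:known}(1) also show that $\Stab(\cT_X)$ is non-empty.

\section{Stability conditions on \'etale covers}

In this section the Albanese morphism $\alpha\colon X\to A$ is finite, and $\sigma=(Z,\cP)\in\Stab(\cT_X)$.

\subsection{Fractional twists}
Fix a symmetric very ample line bundle $\Theta$ on $A$ and put $H=\alpha^*\Theta$. For $\ell\geq1$, let $\pi_\ell\colon X_\ell\to X$ be the pullback of multiplication by $\ell$ on $A$, let $\alpha_\ell\colon X_\ell\to A$ be the other projection, and put $H_\ell=\alpha_\ell^*\Theta$. The cover $\pi_\ell$ is \'etale and Galois with group $A[\ell]$. It is connected because $\pi_1(X)\to\pi_1(A)$ is surjective. The line bundle $H_\ell$ is ample and globally generated, and $\pi_\ell^*H=H_\ell^{\ell^2}$.

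The sheaf $\pi_{\ell*}\cO_{X_\ell}$ is a sum of line bundles in $\Pic^0(X)$. Since $\Pic^0(A)$ is divisible, we have $\alpha_\ell^*\Pic^0(A)\subseteq\pi_\ell^*\Pic^0(X)$. In particular,
\begin{equation}\label{eq:deck}
g^*H_\ell\otimes H_\ell^{-1}\in\pi_\ell^*\Pic^0(X)\qquad\text{for }g\in A[\ell].
\end{equation}

A stability condition which is invariant under a finite group induces one on the equivariant category, in which an object is semistable of phase $\phi$ exactly when the underlying object is \cite{P07,MMS09,PPZ23}. We use this in both directions. The category $\cT_X$ is the $A[\ell]$-equivariant category of $\cT_{X_\ell}$, with forgetful functor $\pi_\ell^*$. The category $\cT_{X_\ell}$ is the equivariant category of $\cT_X$ for the dual group, which acts by tensoring with the summands of $\pi_{\ell*}\cO_{X_\ell}$, with forgetful functor $\pi_{\ell*}$.

By Corollary \ref{cor:pic} we first obtain a stability condition $\sigma_\ell=(Z_\ell,\cP_\ell)$ on $\cT_{X_\ell}$, where
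\[Z_\ell(F)=\frac{Z(\pi_{\ell*}F)}{\deg\pi_\ell},\qquad\cP_\ell(\phi)=\{F\mid\pi_{\ell*}F\in\cP(\phi)\}.\]
It has the support property with respect to $F\mapsto[\pi_{\ell*}F]\in N(\cT_X)$. It is invariant under $A[\ell]$ and under $\pi_\ell^*\Pic^0(X)$. By \eqref{eq:deck}, its twist by any power of $H_\ell$ is again $A[\ell]$-invariant, and so descends to $X$.

Explicitly, let $t=p/\ell^2$ with $p\in\ZZ$, and put $W_{\ell,p}=\pi_{\ell*}H_\ell^p$. This bundle has Chern character $\deg\pi_\ell\cdot e^{tH}$. We obtain a stability condition $\sigma^t=(Z^t,\cP^t)$ on $\cT_X$ with
\[Z^t(v)=Z(e^{tH}v),\qquad\cP^t(\phi)=\{E\mid E\otimes W_{\ell,p}\in\cP(\phi)\},\qquad m_u^t(E)=\frac{m_u(E\otimes W_{\ell,p})}{\deg\pi_\ell}.\]
By the projection formula for $X_{k\ell}\to X_\ell$, the bundle $W_{k\ell,k^2p}$ is a sum of twists of $W_{\ell,p}$ by elements of $\Pic^0(X)$. So, by Corollary \ref{cor:pic}, $\sigma^t$ depends only on $t\in\QQ$, and $\sigma^0=\sigma$. The homomorphism $Z^t$ is polynomial in $t$, and we use it for real $t$ as well.

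\begin{proposition}\label{prop:lipschitz}
There are $K,t_0>0$ such that
\[|\log m_u^t(E)-\log m_u(E)|\leq K(1+|u|)\,t\]
for all $0\neq E\in\cT_X$, all $u\in\RR$ and all rational $t\in[0,t_0]$.
\end{proposition}

\begin{proof}
We first prove continuity for each object separately. The support property then makes the estimate uniform.

\emph{Step 1: for fixed $E$ and $u$, the function $t\mapsto m_u^t(E)$ is Lipschitz on $\QQ\cap[0,1]$.}
Let $s=p/\ell^2<t=q/\ell^2$ lie in $[0,1]$. A non-zero section of $H_\ell^{q-p}$ gives an exact sequence
\[0\longrightarrow W_{\ell,p}\longrightarrow W_{\ell,q}\longrightarrow F\longrightarrow0.\]
Let $P$ be the polynomial with $P(j)=\chi(\omega_X\otimes H^j)$. For $j\geq1$, Kodaira vanishing and Riemann--Roch on $X_\ell$ show that $W_{\ell,p}\otimes\omega_X\otimes H^j$ has cohomology only in degree $0$, of dimension $\deg\pi_\ell\cdot P(j+s)$. The same holds for $W_{\ell,q}$ with $t$ in place of $s$. Therefore
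\[\sum_ih^i(F\otimes\omega_X\otimes H^j)=\deg\pi_\ell\cdot\bigl(P(j+t)-P(j+s)\bigr).\]
Lemma \ref{lem:size} for the functor $E\otimes-$ gives $m_u(E\otimes F)\leq c\deg\pi_\ell\cdot(t-s)$, with $c$ independent of $\ell,p,q$. By \eqref{eq:triangle}, $|m^t_u(E)-m^s_u(E)|\leq ce^{|u|}(t-s)$.

\emph{Step 2: the choice of $K$ and $t_0$.}
If $v$ is the class of a $\sigma^t$-semistable object, the support property of $\sigma$ gives $\|e^{tH}v\|\leq c_0|Z^t(v)|$, with $c_0$ independent of $t$. As $t\to0$, we have $e^{tH}\to\mathrm{id}$ and $Z^t\to Z$. Hence there are $t_0\in(0,1]$ and $c_1$ with the following property: if $v$ is the class of a $\sigma^t$-semistable object for some rational $t\in[0,t_0]$, then
\begin{equation}\label{eq:support}
\|v\|\leq c_1|Z^s(v)|\qquad\text{for all real }s\in[0,t_0].
\end{equation}
Let $\Sigma$ be the set of non-zero $v\in N(\cT_X)$ satisfying \eqref{eq:support}. There is $K>0$ such that $|\partial_sZ^s(v)|\leq K|Z^s(v)|$ for all $v\in\Sigma$ and $s\in[0,t_0]$.

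\emph{Step 3: the uniform estimate.}
Fix $E\neq0$. By Step 1, the numbers $m^t_0(E)$ and $m^t_{\pm1}(E)$ are bounded for rational $t\in[0,t_0]$. By \eqref{eq:support}, the bound on $m_0^t(E)$ bounds the number of $\sigma^t$-HN factors of $E$ and confines their classes to a finite subset of $\Sigma$. The central charges of these factors are bounded away from zero, so the bounds on $m^t_{\pm1}(E)$ bound their phases.

Now fix $u$, and let $f$ be the continuous extension of $t\mapsto m_u^t(E)$ to $[0,t_0]$. By the previous paragraph, there are finitely many functions of the form
\[f_\gamma(s)=\sum_i|Z^s(v_i)|\,e^{u\phi_i(s)},\]
with $v_i\in\Sigma$ and $\pi\phi_i(s)$ a continuous branch of $\arg Z^s(v_i)$, such that $\prod_\gamma(f-f_\gamma)$ vanishes at all rational points of $[0,t_0]$. By continuity it vanishes identically. Each $f_\gamma$ is positive and real analytic near $[0,t_0]$, and $|(\log f_\gamma)'|\leq K(1+|u|)$ on this interval. Two distinct functions $f_\gamma$ agree at only finitely many points of $[0,t_0]$. Between consecutive such points, the continuous function $f$ equals a single $f_\gamma$. So $\log f$ is Lipschitz with constant $K(1+|u|)$.
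\end{proof}

From now on we fix $\ell$ with $\ell^{-2}\leq\min(t_0,1/(2K))$, and we write
\[Y=X_\ell,\qquad\pi=\pi_\ell,\qquad\cO_Y(1)=H_\ell,\qquad\tau=\sigma_\ell,\qquad\cQ=\cP_\ell.\]
Phases and masses of objects of $\cT_Y$ are taken with respect to $\tau$.

\begin{corollary}\label{cor:small}
Every non-zero $E\in\cT_Y$ satisfies
\begin{equation}\label{eq:small}
|\phi^\pm(E(1))-\phi^\pm(E)|\leq\tfrac12,\qquad m(E(\pm1))\leq2\,m(E).
\end{equation}
Moreover, for each $G\in\pi^*\cT_X$ there is a constant $c$ such that
\begin{equation}\label{eq:euler}
|\chi(G,E)|\leq c\,m(E)\qquad\text{for all }E\in\cT_Y.
\end{equation}
\end{corollary}

\begin{proof}
Let $t=\ell^{-2}$. We have $m_u(\pi_*E)=\deg\pi\cdot m_u(E)$. By \eqref{eq:deck} and the invariance properties of $\tau$, we also have
\[m_u^t(\pi_*E)=m_u\bigl((\pi^*\pi_*E)(1)\bigr)=\sum_{g\in A[\ell]}m_u\bigl((g^*E)(1)\bigr)=\deg\pi\cdot m_u(E(1)).\]
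Proposition \ref{prop:lipschitz} gives $|\log m_u(E(1))-\log m_u(E)|\leq(1+|u|)/2$. To obtain \eqref{eq:small}, take $u=0$, and let $u\to\pm\infty$ in \eqref{eq:phases}. The bound \eqref{eq:euler} follows from $\chi(\pi^*G',E)=\chi(G',\pi_*E)$ and the support property of $\sigma$.
\end{proof}

\subsection{Restriction to the fibres}
We say that $s\in H^0(\cO_Y(1))$ \emph{kills} $E\in\cT_Y$ if the morphism $s\colon E\to E(1)$ is zero. In that case $E$ is supported on the zero locus of $s$.

\begin{lemma}\label{lem:kill}
If $s$ kills $E$, then $s$ kills every stable factor of $E$.
\end{lemma}

\begin{proof}
It suffices to consider a triangle $E'\to E\to E''$ with $\phi^-(E')\geq\phi^+(E'')$, and to show that $s$ kills $E'$ and $E''$. By \eqref{eq:small} we have $\Hom(E'[1],E''(1))=0$. The composite of $s\colon E'\to E'(1)$ with $E'(1)\to E(1)$ is zero. So $s\colon E'\to E'(1)$ factors through $E''(1)[-1]$, and it vanishes. In the same way $s\colon E''\to E''(1)$ factors through $E'[1]$, and it vanishes.
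\end{proof}

\begin{proposition}\label{prop:fibre}
Let $U\subseteq Y$ be a chart. There is $\tau_U\in\Stab(\cD)$ whose mass functions are $M\mapsto m_u(M\otimes\cO_x)$, for every $x\in U$.
\end{proposition}

\begin{proof}
Fix $x\in U$ and $M\in\cD$. The sections of $\cO_Y(1)$ vanishing at $x$ kill $M\otimes\cO_x$, and they have finitely many common zeros. By Lemma \ref{lem:kill}, the stable factors of $M\otimes\cO_x$ have finite support. Objects with finite support split functorially according to the points of the support, so these factors are all supported at $x$.

Let $B$ be such a factor. Local parameters $z_1,\dots,z_d$ at $x$ act on $B$ by scalars, because $\End(B)=\CC$. They act nilpotently on its cohomology sheaves, so the scalars are zero. The Koszul resolution of $\cO_x$ then shows that $B$ is a direct summand of $B\otimes\cO_x=B_x\otimes\cO_x$. Decompose $B_x$ into shifts $N$ of indecomposable representations. Each $N\otimes\cO_x$ is a shift of an indecomposable $Q$-sheaf. By the Krull--Schmidt property, $B\cong N\otimes\cO_x$ for one of them.

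Put $\cQ_x(\phi)=\{N\in\cD\mid N\otimes\cO_x\in\cQ(\phi)\}$. The exact functor $\bR\Gamma(U,-)$, from objects supported at $x$ to $\cD$, is left inverse to $-\otimes\cO_x$. Thus $-\otimes\cO_x$ is faithful, which gives the Hom-vanishing for $\cQ_x$. Applying $\bR\Gamma(U,-)$ to the filtration of $M\otimes\cO_x$ by stable factors, and grouping equal phases, gives an HN filtration of $M$. So $\cQ_x$ and $Z_\ell(-\otimes\cO_x)$ define a stability condition $\tau_x$ on $\cD$ with mass functions $m_u(-\otimes\cO_x)$. It has the support property by \eqref{eq:euler}, because the dimension vector of $M$ has entries $\chi(\pi^*R_i,M\otimes\cO_x)$.

It remains to show that $m_u(M\otimes\cO_x)$ is independent of $x\in U$. If $F$ is a sheaf of length $k$ supported at $x$, then $-\otimes F$ maps $\cQ_x(\phi)$ into $\cQ(\phi)$ and multiplies central charges by $k$. Hence $m_u(M\otimes F)=k\,m_u(M\otimes\cO_x)$. Extend $M\otimes\cO_U$ to an object $E\in\cT_Y$. Given two points of $U$, choose a finite morphism $f\colon C\to Y$ from a curve whose image contains both. Then apply Lemma \ref{lem:constant} to $\Phi=E\otimes f_*(-)$.
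\end{proof}

\subsection{Serre vanishing}\label{sec:serre}
For the rest of this section we assume that $Z$ takes values in $\QQ+i\QQ$. We call $\psi\in\RR$ \emph{rational} if the ray $\RR_{>0}e^{i\pi\psi}$ meets $\QQ+i\QQ$. Such $\psi$ are dense, and for them the heart $\cQ((\psi-1,\psi])$ is noetherian \cite[Proposition 5.0.1]{AP06}.

Choose sections $s_0,\dots,s_d$ of $\cO_Y(1)$ without common zeros, and let $K_j$ be the cone of $s_j\colon\cO_Y(-1)\to\cO_Y$. The next lemma is modelled on the description of constant families of t-structures in \cite{AP06}.

\begin{lemma}\label{lem:serre}
Let $E\in\cT_Y$ and let $\psi$ be rational.
\begin{enumerate}
\item If $E\otimes\cO_x\in\cQ(>\psi)$ for all $x\in Y$, then $E(k)\in\cQ(>\psi)$ for $k\gg0$.
\item If $E\otimes\cO_x\in\cQ(<\psi)$ for all $x\in Y$, then $E(-k)[d]\in\cQ(<\psi)$ for $k\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $E^0=E$ and $E^{j+1}=E^j\otimes K_j$, so that $E^{d+1}=0$. Each $E^j$ satisfies the hypothesis, because $K_j\otimes\cO_x$ is $0$ or $\cO_x\oplus\cO_x[1]$. We prove the conclusion for $E^j$ by descending induction on $j$.

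Let $\mathcal H^i$ denote cohomology with respect to the heart $\cQ((\psi-1,\psi])$. An object lies in $\cQ(>\psi)$ exactly when its $\mathcal H^i$ vanish for $i\geq0$. Consider the triangle
\[E^j(k-1)\longrightarrow E^j(k)\longrightarrow E^{j+1}(k).\]
For $k\gg0$ the induction hypothesis shows that $\mathcal H^i(E^j(k-1))\to\mathcal H^i(E^j(k))$ is an isomorphism for $i>0$ and an epimorphism for $i=0$. Since the heart is noetherian, all $\mathcal H^i(E^j(k))$ with $i\geq0$ are eventually independent of $k$. Suppose that they do not all vanish. The top one then gives a fixed $B\in\cQ(\leq\psi)$ with $\Hom(E^j(k),B)\neq0$ for all $k\gg0$.

Put $\mathcal V=\bR\sHom_\cR(E^j,B)^\vee\otimes\omega_Y[d]\in D^b(Y)$. Serre duality on $Y$ gives
\[\Hom(E^j\otimes F,B[-i])^*=H^i(Y,\mathcal V\otimes F)\qquad\text{for }F\in D^b(Y).\]
For $F=\cO_x$ and $i\geq0$ the left side vanishes by hypothesis. By Nakayama's lemma, $\mathcal V$ has cohomology sheaves only in negative degrees. Serre vanishing now gives $H^0(Y,\mathcal V(k))=0$ for $k\gg0$, a contradiction.

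(2) The opposite twisted quiver carries the dual stability condition, with slicing $\phi\mapsto\cQ(-\phi)^\vee$ and conjugate central charge. The proof of (1) applies to it. Use it for the object $E^\vee[-d]$ and the phase $-\psi$, noting that $E^\vee[-d]\otimes\cO_x\cong(E\otimes\cO_x)^\vee$.
\end{proof}

\begin{proposition}\label{prop:generator}
There are $G\in\pi^*\cT_X$, $\psi\in\RR$ and $k\geq1$ such that the objects $G(j)$, $j\in\ZZ$, generate $\cT_Y$, and every $E\in\cQ((\psi,\psi+1])$ satisfies
\[\Hom(G,E(-k)[i])=0\quad\text{for }i<0,\qquad\Hom(G,E(k)[i])=0\quad\text{for }i>0.\]
\end{proposition}

\begin{proof}
Fix a chart $U$. Otani and Wu \cite{OW25} proved that every stability condition on the derived category of a connected acyclic quiver admits a full exceptional collection $S_1,\dots,S_n$ of semistable objects, with phases in some interval $(\theta,\theta+1]$ and with $\Hom^{\leq0}(S_i,S_j)=0$ for $i\neq j$. We apply this to $\tau_U$. The extension closure $\mathcal A$ of the $S_j$ is a bounded heart \cite[Lemma 3.14]{M07}. It is contained in the heart of $\tau_U$ for the interval $(\theta,\theta+1]$, so the two are equal.

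Let $M$ be the sum of the objects $M_i$ of the dual exceptional collection, characterised by $\bR\Hom(M_i,S_j)=\CC^{\delta_{ij}}$. Then $M$ generates $\cD$. For $N\in\mathcal A$ and $i\neq0$ we have $\Hom(M,N[i])=0$, and hence $\Hom(N[i],\sS M)=0$. It follows that $\phi^-(M)>\theta$ and $\phi^+(\sS M)\leq\theta+1$ with respect to $\tau_U$. Choose a rational $\psi$ with $\theta<\psi<\phi^-(M)$. Then
\begin{equation}\label{eq:fibrephases}
M\otimes\cO_x\in\cQ(>\psi),\qquad\sS M\otimes\cO_x\in\cQ(<\psi+1)
\end{equation}
for all $x\in U$. By Lemma \ref{lem:spread}, these two objects do not depend on the chart around $x$. Any other chart meets $U$, so Proposition \ref{prop:fibre} shows that \eqref{eq:fibrephases} holds for all $x\in Y$.

Put $G=\pi^*\widetilde M$. Its fibres are isomorphic to $M$. The functor $-\otimes\cO_x\colon\cD\to\cT_Y$ has left adjoint $E\mapsto E_x$ and right adjoint $E\mapsto E_x[-d]$. Serre functors intertwine left and right adjoints, so the fibres of $(\sS G)[-d]$ are isomorphic to $\sS M$. By \eqref{eq:fibrephases} and Lemma \ref{lem:serre}, there is $k\geq1$ with
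\[G(k)\in\cQ(>\psi),\qquad(\sS G)(-k)\in\cQ(<\psi+1).\]
The first inclusion gives the first vanishing statement. The second gives the other, since $\Hom(G,E(k)[i])^*=\Hom(E[i],(\sS G)(-k))$.

Finally, let $E$ be a complex of quasi-coherent $Q$-sheaves on $Y$ which is right orthogonal to all shifts of all $G(j)$. Then $\bR\sHom_\cR(G,E)=0$. Locally $G$ is $M\otimes\cO$, and $M$ generates $\cD$, so $E=0$. Hence the $G(j)$ generate the category $\cT_Y$ of compact objects \cite[Theorem 2.1.2]{BV03}.
\end{proof}

\section{Moduli of Bridgeland semistable quiver sheaves}

\subsection{Boundedness}

\begin{theorem}\label{thm:massHom}
If $X$ has finite Albanese morphism, then every $\sigma\in\Stab(\cT_{X,Q})$ has a mass--Hom bound.
\end{theorem}

\begin{proof}
After a small deformation of $\sigma$ we may assume that $Z$ takes values in $\QQ+i\QQ$. We use the notation of Section 4, and take $G$, $\psi$ and $k$ from Proposition \ref{prop:generator}. For $E\in\cT_Y$ put $h^i(E)=\dim\Hom(G,E[i])$ and $h(E)=\sum_ih^i(E)$.

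Let $\cK_j$ be the class of objects of $\cT_Y$ killed by $s_0,\dots,s_{j-1}$. Thus $\cK_0=\cT_Y$ and $\cK_{d+1}=0$. Each $\cK_j$ is closed under shifts and twists by $\cO_Y(\pm1)$, and by Lemma \ref{lem:kill} it is closed under taking stable factors. Multiplication by $s_j$ is null-homotopic on $K_j$, so $\cK_j\otimes K_j\subseteq\cK_{j+1}$. We prove by descending induction on $j$ that there is $c_j$ with
\[h(E)\leq c_j\,m(E)\qquad\text{for all }E\in\cK_j.\]

The case $j=d+1$ is trivial. Let $j\leq d$. Since $h$ is subadditive, we may assume that $E\in\cK_j$ is stable, with phase in $(\psi,\psi+1]$. For $r\in\ZZ$, consider the triangle $E(r-1)\to E(r)\to E(r)\otimes K_j$. Its long exact sequence, the induction hypothesis and \eqref{eq:small} give
\[\sum_i|h^i(E(r))-h^i(E(r-1))|\leq h(E(r)\otimes K_j)\leq c_{j+1}\,m(E(r)\otimes K_j)\leq3\cdot2^{|r|}c_{j+1}\,m(E).\]
Summing over $r$, we find $c$ independent of $E$ such that
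\[\sum_i|h^i(E(\pm k))-h^i(E)|\leq c\,m(E).\]
By Proposition \ref{prop:generator}, $h^i(E(-k))=0$ for $i<0$ and $h^i(E(k))=0$ for $i>0$. Hence $\sum_{i\neq0}h^i(E)\leq2c\,m(E)$. The remaining term satisfies $h^0(E)\leq|\chi(G,E)|+\sum_{i\neq0}h^i(E)$, so \eqref{eq:euler} completes the induction.

The case $j=0$ and \eqref{eq:small} give $\hom^\bullet(G(r),E)\leq2^{|r|}c_0\,m(E)$ for all $r\in\ZZ$ and $E\in\cT_Y$. The $G(r)$ generate, so $\tau$ has a mass--Hom bound.

To return to $X$, let $F,E\in\cT_X$. Since $E$ is a summand of $\pi_*\pi^*E$, we have $\hom^\bullet(F,E)\leq\hom^\bullet(\pi^*F,\pi^*E)$. Moreover $m(\pi^*E)=m(E)$ by Corollary \ref{cor:pic}. So $\sigma$ has a mass--Hom bound.
\end{proof}

\subsection{Boundedness for triples on the projective line}
On $\PP^1$ there are no \'etale covers to use. For triples, however, a linear bound holds for every object whose endomorphisms are scalars.

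\begin{theorem}\label{thm:P1}
For each $G\in\cT_{\PP^1,2}$ there is $c_G$ such that $\hom^\bullet(G,E)\leq c_G\|[E]\|$ whenever $\End(E)=\CC$. In particular, every $\sigma\in\Stab(\cT_{\PP^1,2})$ has a mass--Hom bound.
\end{theorem}

\begin{proof}
The second statement follows by applying the first to stable objects and using the support property. Below, $c$ denotes constants independent of $E$.

\emph{Step 1: a spectral sequence.}
The indecomposable objects of $\cD$ are
\[M_0=(\CC\to0),\quad M_1=(\CC\xrightarrow{\sim}\CC),\quad M_2=(0\to\CC),\quad M_{p+3}=M_p[-1]\quad(p\in\ZZ).\]
The space $\Hom(M_p,M_q)$ is $\CC$ if $p-q\in\{0,1\}$, and is zero otherwise. For coherent sheaves $I,J$ on $\PP^1$ and $p-q=3e+\epsilon$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\Hom(M_p\otimes I,M_q\otimes J[j])=\begin{cases}\Ext^{j+e}(I,J)&\text{if }\epsilon\in\{0,1\},\\0&\text{if }\epsilon=2.\end{cases}
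\end{equation}
Let $I_{3i}$, $I_{3i+1}$ and $I_{3i+2}$ be the kernel, image and cokernel of the morphism in the $i$-th cohomology triple of $E$. Then $E$ has a finite increasing filtration with factors $M_p\otimes I_p$, in order of increasing $p$.

For a line bundle $L$, this filtration gives a spectral sequence converging to the groups $\Hom(E,E\otimes L[j])$. Its first page consists of the groups \eqref{eq:kunneth} for $I=I_p$ and $J=I_q\otimes L$, graded by $p-q$. The differentials raise $j$ by one and strictly raise $p-q$. Only $\Hom$ and $\Ext^1$ occur on a curve, so the only possible non-zero differentials are
\begin{equation}\label{eq:differential}
\bigoplus_p\Hom(I_p,I_{p-3e}\otimes L)\longrightarrow\bigoplus_p\Ext^1(I_p,I_{p-3e-1}\otimes L).
\end{equation}

\emph{Step 2: there are at most three factors.}
Take $L=\cO$. The groups $\Hom(I_p,I_{p-1})$ and $\Ext^1(I_p,I_{p-3})$ lie in degree $j=0$, and they survive by \eqref{eq:differential}. The identity already contributes in the part $p=q$. As $\End(E)=\CC$, we get
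\[\Hom(I_p,I_{p-1})=0,\qquad\Ext^1(I_p,I_{p-3})=0\qquad\text{for all }p.\]
Let $a$ and $b$ be the least and greatest $p$ with $I_p\neq0$. For $a<p\leq b$, the filtration does not split between $p-1$ and $p$. By \eqref{eq:kunneth} this forces $\Ext^1(I_p,I_{p-1})\neq0$. Hence $\chi(I_p,I_{p-1})<0$, and $I_{p-1}$ has positive rank. Also, if $I_p$ has positive rank, then $\Hom(I_p,I_{p-1})=0$ shows that $I_{p-1}$ is locally free, and that its line bundle summands have smaller degree than all those of $I_p$.

Suppose that $b\geq a+3$. Then $I_a$ is locally free. The sheaf $I_{a+3}$ is either a non-zero torsion sheaf, or has a line bundle summand whose degree exceeds those in $I_a$ by at least $3$. In both cases $\Ext^1(I_{a+3},I_a)\neq0$, a contradiction. So $b\leq a+2$. The same comparison of degrees shows that
\begin{equation}\label{eq:ext2}
\Ext^1(I_a,I_{a+2}(-1))=0.
\end{equation}
Write
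\[I=I_a\oplus I_{a+1}\oplus I_{a+2}=T\oplus\bigoplus_{i=1}^r\cO(d_i),\]
with $T$ a torsion sheaf of length $l$. It suffices to prove
\begin{equation}\label{eq:goal}
r+l+\sum_i|d_i|\leq c\,\|[E]\|.
\end{equation}
Indeed, by \eqref{eq:kunneth} this gives the theorem for the objects $G=M_q\otimes\cO(k)$, which generate. If $r=0$, then $a=b$ and $E=M_a\otimes T$, so \eqref{eq:goal} is clear. Assume from now on that $r>0$.

\emph{Step 3: $\Hom(E,E(-1)[j])=0$ for $j\neq1$.}
Only the differences $p-q\in\{0,1,-2\}$ now contribute to the spectral sequence. So, for every $L$, it is concentrated in the degrees $j=0,1,2$. For $L=\cO(-1)$ the only term with $j=2$ is \eqref{eq:ext2}.

Let $f\colon E\to E(-1)$ be a morphism. For $0\neq s\in H^0(\cO(1))$, the endomorphism $sf$ is a scalar. It vanishes on the fibre of $E$ at the zero of $s$, and this fibre is non-zero because $r>0$. So $sf=0$ for all $s$. By the Euler sequence, $f$ factors through $E(1)[-1]$. But $\Hom(E,E(1)[-1])=0$, so $f=0$.

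\emph{Step 4: the estimate.}
By Step 3, the number $\kappa=\hom^\bullet(E,E(-1))$ equals $-\chi(E,E(-1))$. Each term of the Riemann--Roch formula for this Euler characteristic contains the rank of $E_1$ or $E_2$ as a factor. Hence $\kappa\leq c\,r\|[E]\|$.

For $L=\cO(-1)$, the only differential is \eqref{eq:differential} with $e=0$. Its source is Serre dual to $\bigoplus_p\Ext^1(I_p,I_p(-1))$, which survives. So the differential has rank at most $\kappa$, and the first page has total dimension at most $3\kappa$. Every pair $p,q\in\{a,a+1,a+2\}$ contributes to the first page in at least one order. By Serre duality, $\hom^\bullet(I_p,I_q(-1))$ is symmetric in $p$ and $q$. Writing $\mu$ for the mean of the $d_i$, we obtain
\[6\kappa\geq\hom^\bullet(I,I(-1))\geq rl+\sum_{i,j}|d_i-d_j|\geq r\Delta,\qquad\text{where }\Delta=l+\sum_i|d_i-\mu|.\]
Thus $\Delta\leq c\|[E]\|$.

The classes $[M_a]$ and $[M_{a+2}]$ form a basis of $K(\cD)$, and their sum is $[M_{a+1}]$. Hence the rank $r'$ and the degree $d'$ of $I\oplus I_{a+1}$ are linear functions of $[E]=\sum_p[M_p]\otimes[I_p]$. Up to sign, these functions depend only on $a$ modulo $3$. So $r\leq r'\leq c\|[E]\|$ and $|d'|\leq c\|[E]\|$. Finally $|d'-r'\mu|\leq2\Delta$, and therefore
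\[l+\sum_i|d_i|\leq\Delta+r|\mu|\leq3\Delta+|d'|.\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Moduli stacks and good moduli spaces}
We view $\cT=\cT_{X,Q}$ inside $D^b(X_Q)$ by Proposition \ref{prop:realisation}, and define families as in \cite[Section 9]{BLMNPS21} and \cite{BR21}. For a scheme $S$ locally of finite type over $\CC$, the groupoid $\cM^{\beta,\phi}(\sigma)(S)$ consists of the $S$-perfect complexes on $X_Q\times S$ whose fibres at all points of $S$ lie in $\cT$ and are $\sigma$-semistable of class $\beta$ and phase $\phi$.

\begin{theorem}\label{thm:moduli}
Let $\cT$ be as in Theorem \ref{thm:main}. For all $\sigma\in\Stab(\cT)$, $0\neq\beta\in N(\cT)$ and $\phi\in\RR$, the stack $\cM^{\beta,\phi}(\sigma)$ is algebraic and of finite type over $\CC$, and it has a projective good moduli space.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:massHom} and \ref{thm:P1}, $\sigma$ has a mass--Hom bound. Consider the decomposition $D^b(X_Q)=\langle\cB_1,\dots,\cB_r,\cT\rangle$. By Theorem \ref{thm:known}(1), each $\cB_k$ carries a stability condition with a mass--Hom bound. Applying Lemma \ref{lem:glue} $r$ times, we obtain $\widetilde\sigma\in\Stab(D^b(X_Q))$ with a mass--Hom bound.

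A $\widetilde\sigma$-semistable object of phase $\phi$ has the form $B_1\oplus\dots\oplus B_r\oplus E$, where each $B_k\in\cB_k$ is semistable or zero, and $E\in\cP(\phi)$. If its class is $\beta\in N(\cT)$, then each $B_k$ has class zero, and so $B_k=0$. Therefore $\cM^{\beta,\phi}(\sigma)=\cM^{\beta,\phi}(\widetilde\sigma)$, and Theorem \ref{thm:known}(2) concludes the proof.
\end{proof}

\end{document}
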